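\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mineig}{\operatorname{mineig}}
\newcommand{\pto}{\overset{P}{\rightarrow}}

\title{\bf The parametric bootstrap is universal\\ in fixed-effect models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Proofs that the parametric bootstrap works in panel models with fixed effects have proceeded one statistic at a time. We give a necessary and sufficient condition that applies to arbitrary estimators and test statistics. Under rectangular-array asymptotics, and for typical values of the fixed effects, the bootstrap consistently estimates a sampling distribution whenever any method can. This happens if and only if the bootstrap distribution is asymptotically unaffected when each fitted parameter is perturbed by noise of the order of its standard error. The result covers dynamic models with one-way, two-way, and nonseparable effects. It is also sharp. In the Neyman--Scott model, no resampling scheme has this property if the number of individuals grows faster than the number of time periods, or if the property is required at all values of the fixed effects.
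\end{abstract}

\noindent{\bf JEL Classification:} C15, C23

\medskip
\noindent{\bf Keywords:} bootstrap, fixed effects, incidental parameter problem, panel data, rectangular-array asymptotics

\section*{Introduction}

In a panel of $n$ individuals observed over $m$ periods, each fixed effect is estimated from a small part of the sample. The resulting errors do not average out (Neyman and Scott 1948). When $n$ and $m$ grow at the same rate, they shift the limit distribution of the maximum-likelihood estimator away from zero (Li, Lindsay and Waterman 2003; Hahn and Newey 2004). Other statistics are affected too, each in its own way.

Higgins and Jochmans (2024) showed that, in one-way models, the parametric bootstrap reproduces this shift, so that inference can proceed without a bias formula. They conjectured that the same is true in two-way models. Xu, Miao, Dhaene and Beyhum (2026) proved it for static models with interactive effects. There are separate results for bootstrap bias correction (Kim and Sun 2016), the signed likelihood root (Bellio, Kosmidis, Salvan and Sartori 2023), and the information-matrix test (Schumann 2026). Each of these rests on an expansion of the statistic at hand, which is then shown to remain valid in the bootstrap world. This leaves open which statistics can be bootstrapped. The question matters most for statistics that are too complicated to expand, because there the bootstrap has few competitors.

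This paper answers that question. Let the statistic be any measurable function of the panel, and let $n=O(m)$. Theorem \ref{thm:main} shows that three statements are equivalent: (a) some method estimates its sampling distribution consistently; (b) the ordinary parametric bootstrap does so; (c) rerunning the bootstrap at randomly perturbed parameter values makes no difference in large samples. We express the equivalence of (a) and (b) by saying that the bootstrap is \emph{universal}. It implies that a limit theorem for a statistic, holding locally uniformly in the common parameter, is automatically a bootstrap theorem. Statement (c) involves only quantities that can be simulated, so it can be examined when no limit theorem is known. The model may be dynamic, and individual and time effects may enter it without additive or multiplicative structure.

The theorem is about typical fixed effects. It allows for an exceptional set that has vanishing probability when the effects are drawn independently from smooth densities. These densities may differ across individuals and need not be known. Theorem \ref{thm:sharp} shows that neither this qualification nor the condition $n=O(m)$ can be removed, whatever resampling scheme is used. Thus rectangular-array asymptotics mark the exact boundary for the existence of a universal bootstrap.\footnote{Particular statistics can be bootstrapped in shorter panels; see Bellio et al.\ (2023). Also, valid tests sometimes exist when a sampling distribution cannot be estimated; see Cavaliere, Gon\c{c}alves, Nielsen and Zanelli (2024).}

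The idea of characterizing bootstrap success for general statistics, up to a small exceptional set, comes from work on a fixed model. See Putter and van Zwet (1996), van Zwet and van Zwet (1999), and Beran (1997), who also proposed diagnostics. With finitely many parameters, the fitted distribution of the data is contiguous to the true one. With fixed effects the two are asymptotically singular, and a different argument is needed.

Section 1 introduces the model. Section 2 describes the bootstrap and explains the main result. Section 3 gives examples, and Section 4 discusses the perturbation check. Section 5 states the assumptions and theorems. A short conclusion follows. All proofs are in the appendix.

\section{Maximum-likelihood estimation}

We observe outcomes $y_{it}$ and covariates $x_{it}$ for $n$ independent individuals over $m$ periods. Write $k=(i,t)$ for a cell of the panel and $N:=nm$ for the number of cells. Covariates and initial conditions are held fixed. Let $z_k$ collect $y_{it}$, a fixed number of its lags, and $x_{it}$. Given its past, $y_{it}$ has density
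$$
f_k(z_k;\varphi,\eta_{J_k}).
$$
The common parameter $\varphi$ has fixed dimension. The vector $\eta\in\R^p$ stacks all fixed effects, and the known set $J_k\subset\{1,\ldots,p\}$ lists those that enter cell $k$.

In a one-way model $\eta_{J_k}$ is the effect of individual $i$. In a two-way model $\eta_{J_k}=(\alpha_i,\gamma_t)$. These may be vectors, and they may enter as $\alpha_i+\gamma_t$, as $\alpha_i'\gamma_t$, or nonseparably.

Let $\theta:=(\varphi,\eta)$ and $\ell_k(\theta):=\log f_k(z_k;\varphi,\eta_{J_k})$. We write $\PP_\theta$ for the distribution of the panel $y$. The maximum-likelihood estimator is
$$
\hat\theta=(\hat\varphi,\hat\eta):=\arg\max_\theta\sum_k\ell_k(\theta).
$$
Its only role below is to supply the parameter value at which bootstrap samples are drawn. The statistic being bootstrapped may be unrelated to it.

\section{Bootstrap inference}

Consider a root of fixed dimension,
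$$
T(y)-\psi(\theta),
$$
where $T$ is any measurable statistic and $\psi$ is a smooth centering. Both may change with the sample size. For a test statistic, $\psi=0$. For an estimator $\check\varphi$ of the common parameter we take $T=\sqrt N\check\varphi$ and $\psi=\sqrt N\varphi$, or use a slower rate. For an estimator of an average effect, $\psi=N^{-1/2}\sum_k\mu_k(\varphi,\eta_{J_k})$. A standard error can be included as a further component of $T$.

Let $\LL(\theta)$ be the distribution of the root under $\PP_\theta$. The parametric bootstrap draws $y^*$ from $\PP_{\hat\theta}$ and reports the distribution of $T(y^*)-\psi(\hat\theta)$, which is $\LL(\hat\theta)$. We also consider the perturbed parameter
$$
\tilde\theta:=\left(\hat\varphi+\frac{\xi_0}{\sqrt N},\ \hat\eta+\frac{\xi}{\sqrt m}\right),
$$
where $\xi_0$ and $\xi$ are standard-normal vectors, independent of each other and of everything else. The main result is that
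$$
\LL(\theta)\text{ is estimable}
\quad\Longleftrightarrow\quad
\LL(\hat\theta)\approx\LL(\theta)
\quad\Longleftrightarrow\quad
\LL(\tilde\theta)\approx\LL(\hat\theta).
$$

To see why, measure the effects in standard errors by setting $u:=\sqrt m\,\eta$. Let $F(u)$ be the characteristic function of the root at a given argument. However irregular $T$ is, $F$ is an expectation under a smooth model. Its derivatives of each order therefore have bounded Euclidean norm, uniformly in $p$. If $F(u)$ can be estimated, the information inequality forces its gradient to vanish at typical $u$. Its higher derivatives then vanish too.

This makes $F$ flat on balls of bounded radius. That is not enough, because $\hat u:=\sqrt m\,\hat\eta$ lies at a distance of order $\sqrt p$ from $u$. We cover this distance in three steps. First, a Gaussian displacement of this length takes typical points to typical points, and $F$ does not change along the way. Second, the Gaussian displacement can be replaced by the standardized score. The score need not be close to Gaussian in this dimension, but a smooth function that is negligible at one is negligible at the other. Third, the remaining error in $\hat u$ has bounded norm. Each step uses $p=O(m)$.

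\section{Examples}

\paragraph{Many normal means}
Let $y_{it}\sim N(\eta_i,\varphi)$ independently, and let $\bar y$ be the vector of individual means. This model satisfies our assumptions when $n=O(m)$ and the effects are as in Assumption \ref{a:typical}. Two statistics illustrate the content of the theorems.

Take first $T=\cos(N^{-1/2}\sum_ky_k)$. Its mean is $e^{-\varphi/2}\cos(n^{-1/2}\sum_iu_i)$. Replacing $\hat\theta$ by $\tilde\theta$ shifts the phase by a standard-normal variable. So the perturbation check fails, and by Theorem \ref{thm:main} no method estimates the distribution of $T$.

Next take $T=\sqrt{m/n}\,\|\bar y\|$, with $n\to\infty$. Its variance is at most $\varphi/n$. Its distribution is therefore estimated, at every $\eta$, by the point mass at its observed value. At $\eta=0$, however, $T\pto\sqrt\varphi$ while $T(y^*)\pto\sqrt{2\varphi}$. Homogeneous effects thus belong to the exceptional set. If $n/m\to\infty$, the failure is no longer exceptional. For all bounded effects, $T^2$ then has vanishing variance and $T(y^*)^2-T(y)^2\pto\varphi$.

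\paragraph{Dynamic binary choice with time effects}
Let
$$
y_{it}=1\{(y_{it-1},x_{it}')\varphi+\alpha_i+\gamma_t>\varepsilon_{it}\},
$$
with logistic or normal errors, bounded covariates and parameters, and $n/m$ bounded away from zero and infinity. The transition probabilities are smooth and bounded away from zero and one. This gives Assumptions \ref{a:smooth} and \ref{a:mix}. The information on the effects in direction $(a,b)$ is at least a constant times $\sum_{i,t}(a_i+b_t)^2$, and
$$
\sum_{i,t}(a_i+b_t)^2+\Big(\sum_ia_i-\sum_tb_t\Big)^2\ge m\|a\|^2+n\|b\|^2.
$$
This gives Assumption \ref{a:info} for the usual location normalization.

Under their regularity conditions, Fern\'andez-Val and Weidner (2016) obtain the rates in Assumption \ref{a:est}. They also show that $\sqrt N(\hat\varphi-\varphi)$ is linear in the efficient score up to a constant bias. By Le Cam's third lemma, its limit distribution is then the same along local sequences of $\varphi$. Corollary \ref{cor:limit} below yields bootstrap consistency with no further calculation. For typical effects, this confirms the conjecture of Higgins and Jochmans in this dynamic two-way model.

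\paragraph{Estimators with an unknown bias}
Suppose that the distribution of the maximum-likelihood estimator is estimable, and that another estimator satisfies
$$
\sqrt N(\check\varphi-\hat\varphi)=\beta(\eta)+o_P(1),\qquad\beta(\eta)=O_P(1).
$$
One may think of an estimator that penalizes, trims, or discretizes the fitted effects. A conventional proof of bootstrap validity would derive $\beta$, show that it is continuous, and extend the expansion to a neighborhood of $\eta$. Corollary \ref{cor:bias} shows that none of this is needed. The bootstrap reproduces the bias however it depends on the effects.

\section{A note on implementation}

The perturbation check costs one additional bootstrap run. One draws $(\xi_0,\xi)$ once, simulates panels from $\PP_{\tilde\theta}$, and compares the distribution of $T(y^*)-\psi(\tilde\theta)$ with the ordinary bootstrap distribution. The noise need not match the actual standard errors. Any fixed positive multiples of $\xi_0$ and $\xi$ will do, as this only changes the units of the parameters.

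The guarantee is asymptotic. If the bootstrap is consistent, the discrepancy tends to zero in probability. If it is not, then along a subsequence the discrepancy exceeds a positive constant with probability bounded away from zero. It is therefore sensible to use several perturbations. We do not provide a critical value.

\section{Asymptotic theory}

All limits are taken as $m\to\infty$. The parameter space is $\varTheta:=V_\varphi\times V_\eta^p$, where $V_\varphi$ is an open ball around $\varphi_0$ and $V_\eta$ is a bounded open interval. Constants $c,C,C_j,d,r$ do not depend on the sample size, the cell, or $\theta\in\varTheta$.

The first three assumptions describe the model.

\begin{assumption}\label{a:array}
We have $n\le Cm$, $p\le Cm$, and $|J_k|\le d$. Each $j\in\{1,\ldots,p\}$ belongs to at most $Cm$ of the sets $J_k$.
\end{assumption}

\begin{assumption}\label{a:smooth}
(i) The support of $f_k$ does not depend on $\theta$, and differentiation under the integral sign is permitted.

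\smallskip\noindent
(ii) The density $f_k$ is infinitely differentiable in $\eta$. For each partial derivative $\partial^j$ of order $j$ in $\eta$, the second moment of $\partial^jf_k/f_k$ under $\PP_\theta$, conditional on the past, is at most $C_j$.

\smallskip\noindent
(iii) The function $\ell_k$ is three times continuously differentiable in $\theta$. Its derivatives of orders one to three are bounded on $\varTheta$ by $b_k=b_k(z_k)$, and $\E_\theta b_k^q\le C_q$ for every $q$.
\end{assumption}

\begin{assumption}\label{a:mix}
There is an $r<1$ such that, for all $i,t,\tau$, the joint distribution of $(z_{is})_{s\le t}$ and $(z_{is})_{s\ge t+\tau}$ is within total-variation distance $Cr^\tau$ of the product of its two marginals.
\end{assumption}

The next assumption says what we mean by typical effects.

\begin{assumption}\label{a:typical}
The vector $\eta$ is drawn from a product distribution $\varLambda$. Its $j$th marginal has a density $g_j$ that is positive and twice continuously differentiable on an open interval, and zero elsewhere. These intervals lie in a fixed compact subset of $V_\eta$. With $\delta_j(\cdot)$ the distance to the nearer endpoint,
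$$
g_j\le C\delta_j^2,\qquad|(\log g_j)'|\le C/\delta_j,\qquad|(\log g_j)''|\le C/\delta_j^2.
$$
\end{assumption}

The densities may depend in any way on $j$, the sample size, the covariates, and the initial conditions. For example, one may take arbitrary deterministic effects and add to each a small fixed multiple of an independent Beta$(3,3)$ variable.\footnote{This is the notion of a typical instance used in smoothed analysis (Spielman and Teng 2004).} The bootstrap does not use $\varLambda$, and the distribution to be estimated is always conditional on $\eta$.

Let $\varphi_h:=\varphi_0+h/\sqrt N$. Let $\PP_h$ be the joint distribution under which $\eta\sim\varLambda$ and $y\sim\PP_{\varphi_h,\eta}$. Define
$$
s_k:=\frac{\partial\ell_k(\theta)}{\partial\eta}\in\R^p,\qquad H(\theta):=\frac1m\sum_k\E_\theta(s_ks_k').
$$
In additive and interactive two-way models $H$ is singular, so the effects need a normalization. We describe it by a matrix $Q(\eta)$ with a fixed number of columns, each of the form $(a+B\eta)/\sqrt m$. Here $a$ and $B$ are nonrandom, $\|a\|\le C\sqrt m$, and $B$ has bounded operator norm. Put $K:=QQ'$, with $K=0$ when no normalization is needed.

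\begin{assumption}\label{a:info}
For each $h$, the matrix $\varOmega:=H(\varphi_h,\eta)+K(\eta)$ satisfies $\mineig\varOmega\ge c>0$ with probability approaching one.
\end{assumption}

\begin{assumption}\label{a:est}
Under each $\PP_h$, $\hat\varphi-\varphi_h=O_P(N^{-1/2})$ and $\max_j|\hat\eta_j-\eta_j|=o_P(1)$. With probability approaching one, $\sum_k\partial\ell_k(\hat\theta)/\partial\eta=0$ and $Q(\eta)'(\hat\eta-\eta)=0$.
\end{assumption}

These are standard properties of maximum likelihood; for one-way models see Hahn and Kuersteiner (2011) and Kim and Sun (2016). Any other estimator with these properties may be used.\footnote{The last equation may be achieved by a renormalization that depends on $\eta$, provided it leaves $\PP_{\hat\theta}$ and $\psi(\hat\theta)$ unchanged. Statements (a) and (b) below do not depend on the normalization. Statement (c) refers to the normalized estimate. In additive models it, too, is independent of the normalization.}

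The last assumption concerns the root. It asks nothing of $T$ beyond tightness.

\begin{assumption}\label{a:root}
(i) Under each $\PP_h$, $T(y)-\psi(\varphi_h,\eta)=O_P(1)$.

\smallskip\noindent
(ii) We have $\|\partial\psi/\partial\varphi'\|\le C\sqrt N$. For each $j\ge1$, the array of $j$th derivatives of $\psi$ in $\eta$ has Euclidean norm at most $C_j\sqrt m$.
\end{assumption}

Part (ii) holds for all centerings in Section 2 when the $\mu_k$ have bounded derivatives of each order; see \eqref{eq:overlap}. Let $\rho$ be the bounded-Lipschitz distance between distributions.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{a:array}--\ref{a:root} hold. Then the following are equivalent.
\begin{enumerate}
\item[(a)] There is an estimator $\hat\LL=\hat\LL(y)$ such that $\rho(\hat\LL,\LL(\varphi_h,\eta))\pto0$ under $\PP_h$, for every $h$.
\item[(b)] $\rho(\LL(\hat\theta),\LL(\varphi_h,\eta))\pto0$ under $\PP_h$, for every $h$.
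\item[(c)] $\rho(\LL(\tilde\theta),\LL(\hat\theta))\pto0$ under $\PP_0$.
\end{enumerate}
If the bootstrap imposes the null hypothesis $\varphi=\varphi_0$, so that $\hat\varphi=\varphi_0$, the equivalence also holds with $h$ restricted to zero throughout and $\xi_0=0$.
\end{theorem}

The estimator in (a) may depend on $\varphi_0$ and $\varLambda$. So the bootstrap matches even methods that know the distribution of the effects. Two consequences follow directly.

\begin{corollary}\label{cor:limit}
Let Assumptions \ref{a:array}--\ref{a:root} hold. Suppose there is a distribution $\LL_0$ such that $\rho(\LL(\varphi_h,\eta),\LL_0)\pto0$ for every $h$. Then $\rho(\LL(\hat\theta),\LL_0)\pto0$ under each $\PP_h$. If the root is scalar and $\LL_0$ has no atoms, the $\alpha$-quantile $q^*_\alpha$ of $\LL(\hat\theta)$ satisfies
$$
\PP_h\big(T(y)-\psi(\varphi_h,\eta)\le q_\alpha^*\big)\to\alpha,\qquad0<\alpha<1.
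$$
\end{corollary}

\begin{corollary}\label{cor:bias}
Let Assumptions \ref{a:array}--\ref{a:root} and statement (a) hold for $T$. Suppose that, under each $\PP_h$, a statistic $T_1$ satisfies $T_1=T+\beta(\eta)+o_P(1)$ for some measurable $\beta(\eta)=O_P(1)$. Then (b) holds for the root $T_1-\psi$.
\end{corollary}

We now turn to sharpness. A \emph{resampling scheme} is any sequence of Markov kernels that draw an artificial panel $y^*$ given $y$. It estimates the distribution of a statistic $T$ by the conditional distribution of $T(y^*)$. This includes parametric, nonparametric, wild, and Bayesian ways of generating $y^*$, with any shrinkage of the fitted effects.

\begin{theorem}\label{thm:sharp}
Consider the many-normal-means model with $\varphi_0=1$, $V_\eta=(-3,3)$, and $n,m\to\infty$. Fix any resampling scheme.

\smallskip\noindent
(i) If $n/m\to\infty$, there are a $\varLambda$ satisfying Assumption \ref{a:typical} and a bounded statistic for which (a) holds but the scheme is inconsistent under $\PP_0$.

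\smallskip\noindent
(ii) Whatever the behavior of $n/m$, there is a bounded statistic whose distribution can be estimated consistently, uniformly over $\eta\in[-2,2]^n$, but for which the scheme is inconsistent along some sequence of such $\eta$.
\end{theorem}

\section*{Conclusion}

The ability of the bootstrap to reproduce incidental-parameter bias does not depend on the form of the statistic. For typical fixed effects and $n=O(m)$, the parametric bootstrap estimates every sampling distribution that can be estimated, and its success is equivalent to a stability property that can be simulated. No resampling scheme can do the same in shorter panels, or at all values of the effects.

Our results are first-order and require a correctly specified smooth likelihood. By Theorem \ref{thm:sharp}, validity at every sequence of effects, which Higgins and Jochmans (2024) obtain for maximum likelihood, must rely on features of the particular statistic. Whether a comparable universality holds under misspecification is open.

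\appendix
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\section*{Appendix}

\paragraph{Preliminaries.}
For arrays of any order, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and inner product. Convergence to zero refers to this norm. For cells $k=(i,t)$ and $l=(i',t')$, put $|k-l|:=|t-t'|$ if $i=i'$ and $|k-l|:=\infty$ otherwise. The constants $C$ and $r<1$ may increase from line to line.

We use two bounds repeatedly. If the array $A_k$ vanishes unless its first index is in $J_k$, then Assumption \ref{a:array} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:overlap}
\Big\|\sum_kA_k\Big\|^2\le Cm\sum_k\|A_k\|^2.
\end{equation}
If $w_1,\ldots,w_j$, with $2\le j\le4$, are scalar functions of $z_{k_1},\ldots,z_{k_j}$ with bounded moments of all orders, their joint cumulant satisfies
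\begin{equation}\label{eq:cum}
|\cum(w_1,\ldots,w_j)|\le Cr^{\max_{a,b}|k_a-k_b|}.
\end{equation}
To see this, split the variables at the largest gap in time. The cumulant vanishes if the two groups are made independent. Doing so changes each mixed moment by at most a constant times the square root of the distance in Assumption \ref{a:mix}.

We work with $u=\sqrt m\,\eta$, and $\nabla$ denotes differentiation in $u$. To define the model at every $u\in\R^p$, replace each $\eta_j$ in $f_k$ and $\psi$ by $\chi(\eta_j)$. Here $\chi:\R\to V_\eta$ has bounded derivatives of all orders and is the identity near the compact set in Assumption \ref{a:typical}. Assumptions \ref{a:smooth}, \ref{a:mix} and \ref{a:root} are preserved. With probability approaching one, nothing changes at $\hat\theta$ or $\tilde\theta$. The score for $u$ is
$$
S:=\sum_kX_k,\qquad X_k:=s_k/\sqrt m.
$$
With the cells in lexicographic order, the $X_k$ are martingale differences, so $\var_\theta S=H$.

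Let $\SC$ be the class of sequences of smooth maps $\varPhi$ from $\R^p$ to a Euclidean space, possibly of growing dimension, such that for some $C$
$$
\limsup_{m\to\infty}\ \sup_u\|\nabla^j\varPhi(u)\|\le C^{j+1}\sqrt{j!}\qquad\text{for every }j\ge0.
$$
The class is closed under sums and differentiation. By Leibniz' rule it is closed under products of scalar members and under inner products. For $\varPhi\in\SC$ and random points $U,U'$,
\begin{equation}\label{eq:taylor}
\nabla^j\varPhi(U)\pto0\text{ for all }j\ge1\ \text{ and }\ \|U'-U\|=O_P(1)
\quad\Longrightarrow\quad\varPhi(U')-\varPhi(U)\pto0.
\end{equation}
Indeed, on a ball of radius $L$ the Taylor remainder of order $j$ is asymptotically at most $C(CL)^j/\sqrt{j!}$, which vanishes as $j\to\infty$.

The first lemma is a dimension-free version of the inequalities of Bhattacharyya (1946).

\begin{lemma}\label{l:deriv}
Let $w$ be a bounded statistic, fix $\varphi\in V_\varphi$, and put $\varPhi(u):=\E_uw$. For $j\ge1$,
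$$
\|\nabla^j\varPhi(u)\|\le\big(C^j\sqrt{j!}+C_jm^{-1/2}\big)(\var_uw)^{1/2}.
$$
In particular, $\varPhi\in\SC$ if $|w|\le1$.
\end{lemma}

\begin{proof}
We may take $w$ real. Let $f:=\prod_kf_k$ and $v_k^j:=\nabla^jf_k/f_k$. The $v_k^j$ are martingale differences that vanish outside $J_k^j$. The conditional mean of $\|v_k^j\|^2$ is at most $C_jm^{-j}$. Since $\nabla^j\varPhi=\cov(w,\nabla^jf/f)$, it suffices to bound the $L^2$ norm of $\langle A,\nabla^jf/f\rangle$ for symmetric $A$ with $\|A\|=1$. By Leibniz' rule this variable equals
$$
\sum_{\nu=1}^j\ \sum_{\substack{j_1+\cdots+j_\nu=j\\ j_1,\ldots,j_\nu\ge1}}\frac{j!}{j_1!\cdots j_\nu!}\ \sum_{k_1<\cdots<k_\nu}\big\langle A,\,v_{k_1}^{j_1}\otimes\cdots\otimes v_{k_\nu}^{j_\nu}\big\rangle.
$$
The innermost sum is a martingale in $k_\nu$. Apply the Cauchy--Schwarz inequality to each increment, take conditional expectations, and use induction on $\nu$. This bounds its second moment by
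$$
C_{j_1}\cdots C_{j_\nu}\,m^{-j}\sum_{k_1<\cdots<k_\nu}\big\|A\text{ restricted to }J_{k_1}^{j_1}\times\cdots\times J_{k_\nu}^{j_\nu}\big\|^2.
$$
Even without the ordering of the cells, each entry of $A$ is counted at most $(Cm)^\nu$ times. So the terms with $\nu<j$ contribute at most $C_jm^{-1/2}$ to the $L^2$ norm. For $\nu=j$, the symmetry of $A$ bounds the ordered sum by $(Cm)^j/j!$. That term contributes at most $j!\,(C^j/j!)^{1/2}$.
\end{proof}

From here on, $u=\sqrt m\,\eta$ is random with $\eta\sim\varLambda$ whenever it appears in a probability statement. The next proof uses the integrated Bochner identity (see Bakry, Gentil and Ledoux 2014).

\begin{lemma}\label{l:interp}
Let $\varPhi\in\SC$. (i) If $\varPhi(u)\pto0$, then $\nabla^j\varPhi(u)\pto0$ for all $j\ge1$. (ii) Let $(U,w)$ be independent of $\xi$, with $w$ bounded. If $\varPhi(U+\xi)-w\pto0$, then $\nabla^j\varPhi(U+\xi)\pto0$ for all $j\ge1$.
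\end{lemma}

\begin{proof}
Let $a_j$ be the derivative of the log-density of $u_j$, and let $\mathcal D:=\sum_j(\partial_j^2+a_j\partial_j)$. Both $g_j$ and $g_j'$ vanish at the endpoints, and $\E\,\delta_j(\eta_j)^{-2}\le C$. Integration by parts therefore gives
$$
\E\|\nabla\varPhi\|^2=-\E\langle\varPhi,\mathcal D\varPhi\rangle,\qquad
\E\|\mathcal D\varPhi\|^2=\E\|\nabla^2\varPhi\|^2-\sum_j\E\big(a_j'\|\partial_j\varPhi\|^2\big).
$$
Also $\E\max_j|a_j'|\le Cm^{-1}\sum_j\E\delta_j^{-2}\le C$. Hence $\E\|\mathcal D\varPhi\|^2=O(1)$ and $(\E\|\nabla\varPhi\|^2)^2\le C\,\E\|\varPhi\|^2\to0$. Induction, using $\nabla\varPhi\in\SC$, proves (i). For (ii), condition on $(U,w)$ and repeat the argument in the variable $\xi$, for which $a_j'=-1$.
\end{proof}

In Lemmas \ref{l:gauss}--\ref{l:transfer} we fix $h$ and work under $\PP_h$. Let $\mathcal G$ be the set of $u$ at which all $g_j(\eta_j)>0$ and $\mineig\varOmega\ge c/2$. Given $u$, let $Z\sim N(0,\varOmega^{-1})$ if $u\in\mathcal G$, and $Z=0$ otherwise.

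\begin{lemma}\label{l:gauss}
(i) For nonnegative, uniformly bounded, measurable functions $\varPsi$, we have $\varPsi(u+Z)\pto0$ if and only if $\varPsi(u)\pto0$. (ii) If $\varPhi\in\SC$ and $\nabla\varPhi(u)\pto0$, then $\varPhi(u+Z)-\varPhi(u)\pto0$. Both parts also hold with $\xi$ in place of $Z$.
\end{lemma}

\begin{proof}
Let $\pi$ be the joint density of $(u,Z)$ on $\mathcal G\times\R^p$, set to zero elsewhere. Up to a constant,
$$
\log\pi(u,z)=\sum_j\log g_j(u_j/\sqrt m)+\tfrac12\log\det\varOmega-\tfrac12z'Hz-\tfrac12\|Q'z\|^2.
$$
We show that
\begin{equation}\label{eq:lr}
\sup_{|\lambda|\le1}\big|\log\pi(u+\lambda Z,Z)-\log\pi(u,Z)\big|=O_P(1).
\end{equation}
Dots denote derivatives in $\lambda$ along this path.

\emph{The densities $g_j$.} We have $\PP(\min_j\delta_j<m^{-2/5})\le Cpm^{-6/5}\to0$ and $\max_j|Z_j|=O_P(\sqrt{\log m})$. So, with probability approaching one, no $\delta_j$ falls below half its initial value along the path. Given $u$, the first derivative of $\sum_j\log g_j$ at $\lambda=0$ is centered, with variance at most $Cm^{-1}\sum_j\delta_j^{-2}$. The second derivative is bounded along the path by $Cm^{-1}\sum_jZ_j^2\delta_j^{-2}$. Both bounds have bounded expectation.

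\emph{The matrix $H$.} Let $w$ be an entry of $s_ks_k'$. Let $D$ denote differentiation with respect to $\eta$ in a direction $z$, and put $\sigma:=\sum_lz's_l$. Since $\E\sigma=\E(D\sigma+\sigma^2)=0$,
\begin{align*}
D\,\E w&=\E Dw+\cov(w,\sigma),\\
D^2\,\E w&=\E D^2w+2\cov(Dw,\sigma)+\cov(w,D\sigma)+\cum(w,\sigma,\sigma).
\end{align*}
By \eqref{eq:cum}, these are bounded by $C\bar z_k$ and $C\bar z_k^2$, where $\bar z_k:=\sum_lr^{|k-l|}\|z_{J_l}\|$. The variables $\bar Z_k$ have bounded moments. Bounding row sums shows that $\dot H$ has operator norm at most $C\max_j|Z_j|/\sqrt m=o_P(1)$. Further, by \eqref{eq:overlap} and $N\le Cm^2$,
$$
\|\dot H\|^2+|\tr(M\ddot H)|+|Z'\ddot HZ|\le Cm^{-2}\sum_k(\bar Z_k^2+\bar Z_k^4)=O_P(1),
$$
uniformly in $\lambda$ and over matrices $M$ with entries bounded by $2/c$.

At $\lambda=0$, the matrix $\dot H$ is the contraction with $Z$ of the array $A=m^{-3/2}\sum_{k,l}A_{kl}$. Here $A_{kl}$ vanishes outside $J_k\times J_k\times J_l$ and $\|A_{kl}\|\le Cr^{|k-l|}$. Apply \eqref{eq:overlap} separately for each lag between $k$ and $l$. This shows that $A$ has bounded norm, as does each vector obtained by contracting two indices of $A$ with $\varOmega^{-1}$. By Wick's formula for Gaussian moments, $\tr(\varOmega^{-1}\dot H)$ and $Z'\dot HZ$ have bounded second moments at $\lambda=0$.

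\emph{The matrix $Q$.} We have $\|Q\|\le C$, $\|\dot Q\|\le C\|Z\|/m=O_P(m^{-1/2})$, and $\ddot Q=0$. So $\dot K$ and $\ddot K$ have trace norm $o_P(1)$. Also $Q'Z$ is $O_P(1)$ at $\lambda=0$, and it changes along the path by at most $C\|Z\|^2/m=O_P(1)$.

By Assumption \ref{a:info} and the bounds on $\dot H$ and $\dot K$, the path stays in $\mathcal G$ with probability approaching one. The first two derivatives of $\log\det\varOmega$ are $\tr(\varOmega^{-1}\dot\varOmega)$ and $\tr(\varOmega^{-1}\ddot\varOmega)-\tr((\varOmega^{-1}\dot\varOmega)^2)$. A second-order Taylor expansion in $\lambda$ now gives \eqref{eq:lr}.

Let $E_L$ be the event that $u\in\mathcal G$ and the supremum in \eqref{eq:lr} is at most $L$. For any $\varUpsilon\ge0$ and $|\lambda|\le1$, a change of variables gives
$$
\E\big(1_{E_L}\varUpsilon(u+\lambda Z,Z)\big)\le e^L\iint\varUpsilon(u+\lambda z,z)\,\pi(u+\lambda z,z)\,du\,dz\le e^L\,\E\varUpsilon(u,Z).
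$$
For (i), take $\varUpsilon=\varPsi(u)$ with $\lambda=1$, and $\varUpsilon=\varPsi(u+z)$ with $\lambda=-1$. For (ii), take $\varUpsilon=\|\nabla\varPhi(u)z\|$ and integrate over $\lambda\in[0,1]$ to get
$$
\E\big(1_{E_L}\|\varPhi(u+Z)-\varPhi(u)\|\big)\le Ce^L\,\E\|\nabla\varPhi(u)\|\to0.
$$
In each case let $L\to\infty$ after $m\to\infty$. For $\xi$, only the step for the $g_j$ is needed.
\end{proof}

The next lemma replaces the Gaussian vector by the score. Its first step is a cumulant expansion in the style of Barbour (1986) and Erd\H{o}s, Kr\"uger and Schr\"oder (2019). The third-order term of that expansion does not vanish here. The second step shows that it cannot turn a negligible expectation into a non-negligible one.

\begin{lemma}\label{l:replace}
Fix a nonrandom sequence $u\in\mathcal G$. Let $\varPsi:\R^p\to[0,1]$ satisfy $\sup\|\nabla^j\varPsi\|\le C$ for $j\le5$. Let $G\sim N(0,H)$ and a centered Gaussian vector $\varGamma$ be independent of each other and of the data.

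\smallskip\noindent
(i) If $\var\varGamma=K$ and $\E\varPsi(G+\varGamma)\to0$, then $\E\varPsi(S+\varGamma)\to0$.

\smallskip\noindent
(ii) If $\mineig\var\varGamma$ is bounded away from zero and $\E\varPsi(S+\varGamma)\to0$, then $\E\varPsi(G+\varGamma)\to0$.
\end{lemma}

\begin{proof}
For $\lambda\in[0,1]$, let $W:=\lambda S+\sqrt{1-\lambda^2}\,G+\varGamma$ and $a(\lambda):=\E\varPsi(W)$. Gaussian integration by parts gives
$$
a'(\lambda)=\sum_k\E\langle X_k,\nabla\varPsi(W)\rangle-\lambda\,\E\langle H,\nabla^2\varPsi(W)\rangle.
$$

\emph{Step 1.} Let $R:=\lceil(\log m)^2\rceil$, $M_k:=\sum_{l:|k-l|\le R}X_l$, and $\varXi_j:=\nabla^j\varPsi(W-\lambda M_k)$. Let $\kappa_{kj}$ be the array of joint cumulants of $X_k$ and $j$ copies of $M_k$. Then $\|\kappa_{kj}\|\le CR^jm^{-(j+1)/2}$. By Taylor's theorem,
$$
\E\langle X_k,\nabla\varPsi(W)\rangle=\sum_{\nu=0}^3\frac{\lambda^\nu}{\nu!}\E\langle X_k\otimes M_k^{\otimes\nu},\varXi_{\nu+1}\rangle+O(R^4m^{-5/2}).
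$$
To each scalar product in this sum, apply the identity
$$
\E\Big(w_0\prod_{j\in I}w_j\Big)=\sum_{I'\subset I}\cum\big(w_0,(w_j)_{j\in I'}\big)\,\E\prod_{j\in I\setminus I'}w_j,
$$
with $w_0$ the entry of $X_k$.

Consider a cumulant that contains an entry of $\varXi_{\nu+1}$. It also contains $X_k$ and at most three other $X_l$, while $\varXi_{\nu+1}$ involves no cell within distance $R$ of $k$. So some gap of length at least $R/4$ separates an inner group, which contains $X_k$ and depends on a time interval around $k$, from an outer group, which contains $\varXi_{\nu+1}$. Three applications of Assumption \ref{a:mix} show that these groups are within total-variation distance $Cr^{R/4}$ of being independent. As in \eqref{eq:cum}, the cumulant is smaller than every power of $m$. There are polynomially many such terms, so they are negligible.

The remaining terms sum to
$$
\sum_{j=1}^3\frac{\lambda^j}{j!}\sum_{\nu=0}^{3-j}\frac{\lambda^\nu}{\nu!}\E\langle\kappa_{kj}\otimes M_k^{\otimes\nu},\varXi_{j+1+\nu}\rangle
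=\sum_{j=1}^3\frac{\lambda^j}{j!}\E\langle\kappa_{kj},\nabla^{j+1}\varPsi(W)\rangle+O(R^4m^{-5/2}),
$$
again by Taylor's theorem. Now sum over $k$. The errors total $O(R^4m^{-1/2})$. The $X_k$ are uncorrelated, so $\sum_k\kappa_{k1}=H$. By \eqref{eq:overlap}, $\|\sum_k\kappa_{k3}\|=O(R^3m^{-1/2})$. With $\kappa:=\sum_k\kappa_{k2}$, we obtain
\begin{equation}\label{eq:ode}
|a'(\lambda)|\le|\E\langle\kappa,\nabla^3\varPsi(W)\rangle|+\epsilon_m,
\end{equation}
where $0<\epsilon_m\to0$ does not depend on $\lambda$.

\emph{Step 2.} Write $k+s$ for the cell $(i,t+s)$. Then
$$
\kappa=\sum_{|s|,|s'|\le R}\ \sum_k\cum(X_k,X_{k+s},X_{k+s'}),
$$
where cells outside the panel are omitted. By \eqref{eq:cum}, each summand has norm at most $Cm^{-3/2}r^{|s|+|s'|}$. Applying \eqref{eq:overlap} for each $(s,s')$ gives $\|\kappa\|\le C$. Hence $|a'|\le C$.

Let $\zeta\sim N(0,I_p)$. Let $\mathrm{He}(\zeta)$ be the array of third-order Hermite polynomials, that is, minus the third derivative of the standard-normal density divided by that density. Put $Y:=\langle\kappa,\mathrm{He}(\zeta)\rangle$. We claim that, for each even $q$ and all large $m$,
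\begin{equation}\label{eq:chaos}
(\E Y^q)^{1/q}\le C\sqrt q,
\end{equation}
with $C$ independent of $q$.

Fix $(s,s')$. The contribution of cell $k$ to $Y$ is centered and depends only on the coordinates of $\zeta$ in $J_k\cup J_{k+s}\cup J_{k+s'}$. Each such set meets at most $Cm$ others. Greedy coloring therefore splits the cells with nonzero contribution into at most $Cm$ classes, within which these sets are disjoint. Each class has at most $p\le Cm$ members. After division by $m^{-3/2}r^{|s|+|s'|}$, the contributions in a class are independent and centered, with bounded moments. Expanding the $q$th power of their sum, pairings contribute at most $(Cqm)^{q/2}$ and all other terms at most $C_qm^{q/2-1}$. So, for large $m$, the sum has $L^q$ norm at most $C\sqrt{qm}$. Minkowski's inequality over classes and over $(s,s')$ proves \eqref{eq:chaos}.

Now suppose that, on an interval of values of $\lambda$, the Gaussian part of $W$ has variance at least $\tau^2I_p$ for a fixed $\tau>0$. Then $W$ is distributed as $W_0+\tau\zeta$ with $W_0$ independent of $\zeta$. Integration by parts, H\"older's inequality, and $0\le\varPsi\le1$ give
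$$
|\E\langle\kappa,\nabla^3\varPsi(W)\rangle|=\tau^{-3}|\E(\varPsi(W_0+\tau\zeta)\,Y)|\le C\tau^{-3}\sqrt q\,a(\lambda)^{1-1/q}.
$$
Together with \eqref{eq:ode}, this yields, for large $m$,
$$
\Big|\frac{d}{d\lambda}\big(a(\lambda)+\epsilon_m\big)^{1/q}\Big|\le\frac{C\tau^{-3}\sqrt q+1}{q}.
$$
If $a\to0$ at one end of the interval, its limit superior at the other end is thus at most $((C\tau^{-3}\sqrt q+1)/q)^q$. Letting $q\to\infty$ shows that it is zero.

In case (ii), this applies to the whole of $[0,1]$. In case (i), the Gaussian part has variance $(1-\lambda^2)H+K\ge(1-\lambda^2)\varOmega$, so it applies to $[0,1-\delta]$ for each $\delta>0$. Since $|a'|\le C$, we get $\limsup a(1)\le C\delta$, and $\delta$ is arbitrary.
\end{proof}

\begin{lemma}\label{l:mle}
$\|\hat u-u-\varOmega^{-1}S\|=O_P(1)$.
\end{lemma}

\begin{proof}
Moments are conditional on $u\in\mathcal G$. Let $v:=\varOmega^{-1}S$ and $\ell:=\sum_k\ell_k$. Let $\varDelta:=-\nabla^2\ell(\varphi_h,u)-H=m^{-1}\sum_ke_k$, where $e_k$ is centered and vanishes outside $J_k\times J_k$. For a nonrandom unit vector $a$, Burkholder's inequality bounds the squared $L^q$ norm of $a'S$ by $C_qm^{-1}\sum_k\|a_{J_k}\|^2\le C_q$. So the coordinates of $v$ have bounded moments of all orders.

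Write $\varDelta=\sum_i\varDelta_i$ and $v=\sum_iv_i$ as sums over individuals. The pairs $(\varDelta_i,v_i)$ are independent and centered. Expanding fourth moments in cumulants and using \eqref{eq:cum} gives $\E\|\varDelta_i\|^4\le Cm^{-2}$ and $\E\|v_i\|^4\le C$. The absolute row sums of $\E\varDelta^2$ are at most $C/m$. Therefore
$$
\E\tr\varDelta^4\le\sum_i\E\|\varDelta_i\|^4+3\tr\big((\E\varDelta^2)^2\big)\le C(n+p)m^{-2}\to0,
$$
so $\varDelta$ has operator norm $o_P(1)$.

Next, $\E\|\varDelta v\|^2=O(1)$. To see this, split $\varDelta v$ into three parts.
\begin{itemize}
\item In $\sum_{i\ne i'}\varDelta_iv_{i'}$, different unordered pairs are uncorrelated. As $\var v$ has bounded operator norm, its second moment is at most $C\sum_i\E\|\varDelta_i\|^2\le Cn/m$.
\item The centered part of $\sum_i\varDelta_iv_i$ has second moment at most $\sum_i\E(\|\varDelta_i\|^2\|v_i\|^2)\le Cn/m$.
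\item The mean is $m^{-3/2}\sum_k\sum_l\E(e_k\varOmega^{-1}s_l)$. It has bounded norm by \eqref{eq:cum} and \eqref{eq:overlap}.
\end{itemize}

Let $\varPi(x):=\nabla\ell(\hat\varphi,u+x)-Kx$. By Assumption \ref{a:est}, $\varPi(\hat u-u)=0$ with probability approaching one. Since $S=(H+K)v$, a Taylor expansion and \eqref{eq:overlap} give
$$
\|\varPi(v)+\varDelta v\|^2\le C\|\hat\varphi-\varphi_h\|^2\sum_kb_k^2+Cm^{-2}\sum_kb_k^2\|v_{J_k}\|^4=O_P(1).
$$
Hence $\|\varPi(v)\|=O_P(1)$.

For some $\epsilon_m\to0$, both $v$ and $\hat u-u$ lie in the cube $\max_j|x_j|\le\epsilon_m\sqrt m$ with probability approaching one. On this cube, the absolute row sums of $\nabla\varPi(x)+\varOmega+\varDelta$ are at most
$$
C(\epsilon_m+\|\hat\varphi-\varphi_h\|)\,\max_j\frac1m\sum_{k:j\in J_k}b_k.
$$
The maximum is $O_P(1)$, because each of its $p\le Cm$ terms has bounded mean and variance $O(1/m)$. So $-\nabla\varPi\ge(c/4)I_p$ on the cube with probability approaching one. It follows that $\|\hat u-u-v\|\le(4/c)\|\varPi(v)\|$.
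\end{proof}

\begin{lemma}\label{l:transfer}
Let $\varPhi\in\SC$. (i) If $\nabla\varPhi(u)\pto0$, then $\varPhi(\hat u)-\varPhi(u)\pto0$ and $\varPhi(\hat u+\xi)-\varPhi(u)\pto0$. (ii) If $\varPhi(\hat u+\xi)\pto0$, then $\varPhi(u)\pto0$.
\end{lemma}

\begin{proof}
Given $u\in\mathcal G$, take $G\sim N(0,H)$ and $\varGamma\sim N(0,K)$, independent of each other, of $\xi$, and of the data. We may set $Z=\varOmega^{-1}(G+\varGamma)$. Let $U:=u+\varOmega^{-1}(S+\varGamma)$. Since $\tr K\le C$, Lemma \ref{l:mle} gives $\|\hat u-U\|=O_P(1)$.

We apply Lemma \ref{l:replace} conditionally on $u$. This is legitimate because it holds along every nonrandom sequence, and a function of $u$ that tends to zero in probability does so uniformly on sets with probability approaching one.

(i) By Lemma \ref{l:interp}, $\nabla^j\varPhi(u)\pto0$ for all $j\ge1$. By Lemma \ref{l:gauss}, $\nabla^j\varPhi(u+Z)\pto0$ and $\varPhi(u+Z)-\varPhi(u)\pto0$. Apply Lemma \ref{l:replace}(i) to constant multiples of
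$$
x\mapsto\|\nabla^j\varPhi(u+\varOmega^{-1}x)\|^2\qquad\text{and}\qquad x\mapsto\|\varPhi(u+\varOmega^{-1}x)-\varPhi(u)\|^2.
$$
Their derivatives are bounded because $\varOmega^{-1}$ has bounded operator norm. We obtain $\nabla^j\varPhi(U)\pto0$ and $\varPhi(U)-\varPhi(u)\pto0$. The first claim follows from \eqref{eq:taylor}.

For the second claim, let $\bar\varPhi(x):=\E\|\varPhi(x+\xi)-\varPhi(x)\|^2$, which is in $\SC$. Lemma \ref{l:gauss}(ii) gives $\bar\varPhi(u)\pto0$, and Lemma \ref{l:interp} gives $\nabla\bar\varPhi(u)\pto0$. By the first claim, $\bar\varPhi(\hat u)\pto0$. Thus $\varPhi(\hat u+\xi)-\varPhi(\hat u)\pto0$.

(ii) By Lemma \ref{l:interp}(ii), every derivative of $\varPhi$ at $\hat u+\xi$ tends to zero in probability. By \eqref{eq:taylor}, $\varPhi(U+\xi)\pto0$. Now $U+\xi=u+\varOmega^{-1}(S+\varGamma+\varOmega\xi)$, and $\var(\varGamma+\varOmega\xi)\ge(c/2)^2I_p$. So Lemma \ref{l:replace}(ii) gives $\varPhi(u+Z+\xi)\pto0$. Apply Lemma \ref{l:gauss}(i) to $x\mapsto\E\|\varPhi(x+\xi)\|^2$ to remove $Z$, and then to $\|\varPhi\|^2$ to remove $\xi$.
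\end{proof}

\paragraph{Proof of Theorem \ref{thm:main}.}
For a fixed vector $\omega$, let $F_h(u)$ be the characteristic function of $\LL(\varphi_h,\eta)$ at $\omega$:
$$
F_h(u):=e^{-\mathrm i\omega'\psi(\varphi_h,\eta)}\ \E_{\varphi_h,\eta}\,e^{\mathrm i\omega'T}.
$$
The second factor is in $\SC$ by Lemma \ref{l:deriv}. The first is in $\SC$ because $\nabla\psi$ is bounded and $\nabla^j\psi\to0$ uniformly for $j\ge2$. So $F_h\in\SC$. The score for $\varphi$ has variance $O(N)$. Hence $\PP_{\varphi_h,\eta}$ and $\PP_{\varphi_{h'},\eta}$ are within total-variation distance $C\|h-h'\|$, and
\begin{equation}\label{eq:lip}
\sup_u|F_h(u)-F_{h'}(u)|\le C\|h-h'\|.
\end{equation}
Put $\hat h:=\sqrt N(\hat\varphi-\varphi_0)$, which is $O_P(1)$ under each $\PP_h$. We link (a), (b) and (c) through a fourth statement:
\begin{itemize}
\item[(d)] For all $\omega$ and $h$, $\nabla F_h(u)\pto0$ and $F_h(u)-F_0(u)\pto0$.
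\end{itemize}

\emph{(a) implies (d).} Let $\hat F$ be the characteristic function of $\hat\LL$ at $\omega$, and let $\bar F_h(u):=\E_{\varphi_h,\eta}\hat F$. By (a), $\E_{\varphi_h,\eta}|\hat F-F_h(u)|^2\pto0$. So the conditional variance of $\hat F$ vanishes, and Lemma \ref{l:deriv} gives $\nabla\bar F_h(u)\pto0$. Also $F_h-\bar F_h$ is in $\SC$ and tends to zero in probability at $u$. By Lemma \ref{l:interp}, so does its gradient. Thus $\nabla F_h(u)\pto0$.

If $h$ and $h'$ are so close that the total-variation distance above is at most $1/2$, then integrating against the minimum of the two densities gives
$$
\tfrac12|F_h(u)-F_{h'}(u)|\le\E_{\varphi_h,\eta}|\hat F-F_h(u)|+\E_{\varphi_{h'},\eta}|\hat F-F_{h'}(u)|\pto0.
$$
Finitely many such steps connect any $h$ to zero.

\emph{(d) implies (b) and (c).} Work under $\PP_h$. For each fixed $h'$, Lemma \ref{l:transfer}(i) and (d) show that $F_{h'}(\hat u)$ and $F_{h'}(\hat u+\xi)$ both equal $F_h(u)+o_P(1)$. By \eqref{eq:lip}, this holds uniformly over bounded sets of $h'$. Hence, for every $\omega$,
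$$
F_{\hat h}(\hat u)-F_h(u)\pto0,\qquad F_{\hat h+\xi_0}(\hat u+\xi)-F_h(u)\pto0.
$$
By Assumption \ref{a:root}(i), the mean measure of $\LL(\varphi_h,\eta)$ is tight. By the last display, dominated convergence, and L\'evy's truncation inequality, so are the mean measures of $\LL(\hat\theta)$ and $\LL(\tilde\theta)$. The three random measures are therefore jointly tight. In any subsequential limit their characteristic functions agree almost surely at all rational $\omega$, so the three limits coincide. This proves (b) and (c).

\emph{(b) implies (a).} Take $\hat\LL=\LL(\hat\theta)$.

\emph{(c) implies (d).} Work under $\PP_0$. By (c), $F_{\hat h+\xi_0}(\hat u+\xi)-F_{\hat h}(\hat u)\pto0$. Fix $h$, $\epsilon>0$ and $L$, and condition on everything except $\xi_0$. On the event $\|\hat h\|\le L$, the conditional probability that $\|\hat h+\xi_0-h\|\le\epsilon$ is bounded away from zero. Together with \eqref{eq:lip}, this gives
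$$
F_h(\hat u+\xi)-F_{\hat h}(\hat u)\pto0\qquad\text{for every }h.
$$
Hence $(F_h-F_0)(\hat u+\xi)\pto0$. By Lemma \ref{l:interp}(ii), also $\nabla F_h(\hat u+\xi)\pto0$. Applying Lemma \ref{l:transfer}(ii) to $F_h-F_0$ and to $\nabla F_h$ gives (d).

When the null is imposed, $\hat h=0$. The same proof then applies with $h=0$ and $\xi_0=0$, omitting all comparisons between different values of $h$. \qed

\paragraph{Proof of the corollaries.}
For Corollary \ref{cor:limit}, take $\hat\LL=\LL_0$ in (a). If $\LL_0$ has a continuous distribution function $P_0$, P\'olya's theorem shows that the bootstrap distribution function converges to it uniformly, in probability. So $P_0(q^*_\alpha)\pto\alpha$. Since $P_0(T-\psi)$ is asymptotically uniform, the coverage statement follows. For Corollary \ref{cor:bias}, translating $\hat\LL$ by the statistic $T_1-T$ verifies (a) for $T_1-\psi$. \qed

\paragraph{Proof of Theorem \ref{thm:sharp}.}
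In each part we suppose that the scheme is consistent for all the statistics in question and derive a contradiction. Let $g(x)\propto(1-x^2)^2$ on $(-1,1)$. This density is log-concave, has finite Fisher information, and satisfies the bounds in Assumption \ref{a:typical}. Let $\alpha,\zeta\in\R^n$ have independent coordinates with density $g$, and set $\eta:=\alpha+\zeta$. Write $e:=\bar y-\eta$ and $D:=\bar y^*-\bar y$.

We begin with an observation. Suppose that the variance of a real statistic $T$ tends to zero uniformly over $\eta\in[-2,2]^n$ and $\varphi$ near one. The distributions of $\cos(\omega T)$ and $\sin(\omega T)$ are then estimated, uniformly, by the point masses at their observed values. Consistency of the scheme for these bounded statistics gives $e^{\mathrm i\omega(T(y^*)-T(y))}\pto1$ for each $\omega$. Hence $T(y^*)-T(y)\pto0$.

\emph{Step 1.} We show that
\begin{equation}\label{eq:sphere}
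\frac mn\big(2e'D+\|D\|^2\big)\pto0.
\end{equation}
In part (i), fix a sequence of values of $\alpha$. The distribution of $\eta$ then satisfies Assumption \ref{a:typical}. The statistics $(m/n)\alpha'\bar y$ and $(m/n)\|\bar y\|^2$ have variance $O(m/n)\to0$. So
$$
\frac mn\,\alpha'D\pto0,\qquad\frac mn\big(2\bar y'D+\|D\|^2\big)\pto0.
$$
This holds along every sequence, and hence also for random $\alpha$. But $(\alpha,y,y^*)$ and $(\zeta,y,y^*)$ have the same distribution. So $(m/n)\zeta'D\pto0$ as well. Since $\bar y=\alpha+\zeta+e$, \eqref{eq:sphere} follows.

In part (ii), fix a sequence $a\in[-2,2]^n$. The statistic $T=\sqrt{m/n}\,\|\bar y-a\|$ has variance at most $\varphi/n$, by the Gaussian Poincar\'e inequality. At $\eta=a$ it tends to one in probability, so $T(y^*)^2-T(y)^2\pto0$. This is \eqref{eq:sphere} along every nonrandom sequence of $\eta$, and hence also for random $\eta$.

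\emph{Step 2.} Given $(y,y^*)$, the coordinates of $e$ are independent, and their distribution depends only on $\bar y$. The density $g*g$ of $\eta_i$ is log-concave. So each conditional variance is at most $1/m$, by the inequality of Brascamp and Lieb (1976). By Tweedie's formula, the conditional mean $\mu_i$ of $e_i$ is $-1/m$ times the derivative of the log marginal density of $\bar y_i$. Convolution does not increase Fisher information, so $\E\|\mu\|^2\le Cn/m^2$. Therefore
$$
\E\big((e'D)^2\mid y,y^*\big)\le\|D\|^2\big(\|\mu\|^2+1/m\big)=\|D\|^2\,o_P(n/m).
$$
With $w:=\sqrt{m/n}\,\|D\|$, equation \eqref{eq:sphere} now reads $w^2+w\,o_P(1)=o_P(1)$. Hence $w\pto0$.

\emph{Step 3.} Choose $c_m\to\infty$ so slowly that $c_mw\pto0$. If $\sigma$ is a vector of independent random signs, then $\E((\sigma'D)^2\mid D)=\|D\|^2$. So
$$
c_m\sqrt{m/n}\,\sigma'D\pto0.
$$
By averaging, this also holds along some nonrandom sequence of $(\sigma,\alpha)$ in part (i), and of $(\sigma,\eta)$ in part (ii). For that $\sigma$, let
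$$
T:=\cos\big(c_m\sqrt{m/n}\,\sigma'\bar y\big).
$$
Given $\eta$, the argument of the cosine is normal with variance $c_m^2\varphi\to\infty$. So the distribution of $T$ converges, uniformly in $\eta$, to that of the cosine of a uniform angle. It is therefore estimable and nondegenerate. Yet $T(y^*)-T(y)\pto0$, so the resampling distribution collapses to a point mass. This is the required contradiction. \qed

\section*{References}
\begingroup
\small\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}
\noindent\hspace*{-1.5em}Bakry, D., I. Gentil, and M. Ledoux (2014). \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer.

Barbour, A. D. (1986). Asymptotic expansions based on smooth functions in the central limit theorem. \emph{Probability Theory and Related Fields} 72, 289--303.

Bellio, R., I. Kosmidis, A. Salvan, and N. Sartori (2023). Parametric bootstrap inference for stratified models with high-dimensional nuisance specifications. \emph{Statistica Sinica} 33. arXiv:2010.16186.

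Beran, R. (1997). Diagnosing bootstrap success. \emph{Annals of the Institute of Statistical Mathematics} 49, 1--24.

Bhattacharyya, A. (1946). On some analogues of the amount of information and their use in statistical estimation. \emph{Sankhy\=a} 8, 1--14.

Brascamp, H. J. and E. H. Lieb (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{Journal of Functional Analysis} 22, 366--389.

Cavaliere, G., S. Gon\c{c}alves, M. \O. Nielsen, and E. Zanelli (2024). Bootstrap inference in the presence of bias. \emph{Journal of the American Statistical Association} 119, 2908--2918.

Erd\H{o}s, L., T. Kr\"uger, and D. Schr\"oder (2019). Random matrices with slow correlation decay. \emph{Forum of Mathematics, Sigma} 7, e8.

Fern\'andez-Val, I. and M. Weidner (2016). Individual and time effects in nonlinear panel models with large $N$, $T$. \emph{Journal of Econometrics} 192, 291--312.

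Hahn, J. and G. Kuersteiner (2011). Bias reduction for dynamic nonlinear panel models with fixed effects. \emph{Econometric Theory} 27, 1152--1191.

Hahn, J. and W. K. Newey (2004). Jackknife and analytical bias reduction for nonlinear panel models. \emph{Econometrica} 72, 1295--1319.

Higgins, A. and K. Jochmans (2024). Bootstrap inference for fixed-effect models. \emph{Econometrica} 92, 411--427. First version 2022, arXiv:2201.11156.

Kim, M. S. and Y. Sun (2016). Bootstrap and $k$-step bootstrap bias corrections for the fixed effects estimator in nonlinear panel data models. \emph{Econometric Theory} 32, 1523--1568.

Li, H., B. G. Lindsay, and R. P. Waterman (2003). Efficiency of projected score methods in rectangular array asymptotics. \emph{Journal of the Royal Statistical Society, Series B} 65, 191--208.

Neyman, J. and E. L. Scott (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} 16, 1--32.

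Putter, H. and W. R. van Zwet (1996). Resampling: Consistency of substitution estimators. \emph{Annals of Statistics} 24, 2297--2318.

Schumann, M. (2026). The panel information matrix test. arXiv:2610.12350.

Spielman, D. A. and S.-H. Teng (2004). Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. \emph{Journal of the ACM} 51, 385--463.

van Zwet, E. W. and W. R. van Zwet (1999). A remark on consistent estimation. \emph{Mathematical Methods of Statistics} 8, 277--284.

Xu, H., W. Miao, G. Dhaene, and J. Beyhum (2026). Bootstrap inference in nonlinear panel data models with interactive fixed effects. arXiv:2604.26826.

\endgroup
\end{document}
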